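# Filled Mobility Rings: A Two-Sided Localization Boundary in the Complex Plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** A mobility ring is meant to separate extended from localized states in the complex energy plane. In the $PT$-symmetric mosaic model used to introduce it, however, the ring meets the spectrum at only finitely many points. We construct reciprocal nearest-neighbor chains in which the entire ring is a phase boundary. Every energy inside an explicit ring carries extended states. With arbitrarily weak summable disorder, these states all survive, and eigenvalues of exponentially localized states are almost surely dense in a collar outside the ring. We obtain their decay rate and density in closed form. The mechanism is a parity rule: if the squared hopping has an odd winding number, the subcritical energies form an open set that is stable under small analytic perturbations. The rings can have any number of components and can approximate any shape without holes.

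---

*Introduction.*—Disorder can trap a wave in an exponentially localized state [1]. The energy separating such states from extended ones is called a mobility edge (ME), and deterministic one-dimensional chains are a convenient place to study it. The Aubry–André model has a localization transition at finite coupling [2], while slowly varying [3] and mosaic [4] potentials produce MEs at exactly known energies. Avila's global theory [5] supplies the Lyapunov exponent (LE) of many quasiperiodic models, including non-Hermitian ones [6].

For complex spectra, Li and Li [7] proposed that the ME is a closed curve, a mobility ring (MR), with extended states inside and localized states outside; see also Ref. [8]. For a mosaic chain with $\kappa$ sites per cell they found up to $\kappa-1$ rings. MRs have since been computed for non-Abelian, dimerized and Lieb lattices [9], and they can degenerate into lines and arcs [10]. Most recently, Shao, Zhu and Zhou determined which segments of two competing rings are relevant [11]. Jiang *et al.* counted rings through the critical values of a polynomial and proved that certain ring points lie outside the spectrum [12].

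Such rings are typically level curves of a formula that gives the LE only on the spectrum. The formula does not say whether there are states at a given point of the ring, or next to it. Two-dimensional spectra are known in other settings. The sum of the two generators of the irrational rotation algebra has a disc as its spectrum [13], a special sequence of hopping signs gives a disc of bounded solutions [14], and further quasiperiodic examples appear in Ref. [15]. To our knowledge, no reciprocal chain has been shown to have an open region of extended states bordered everywhere by localized states. Can an MR be a phase boundary along its whole length?

In this Letter, we prove that it can. We let the phase of one hopping per cell wind quasiperiodically and solve the resulting chain exactly. Its Bloch waves fill the interior of the ring. A slow modulation of the imaginary phase, together with arbitrarily weak disorder, then places localized states against the ring from outside. We identify the parity that protects the interior and determine which shapes can be approximated. The longer proofs are in the Supplementary materials.

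*Model.*—We consider

$$H=\sum_j t_j\,(c_j^\dagger c_{j+1}+c_{j+1}^\dagger c_j)+\sum_j V_j\,c_j^\dagger c_j. \tag{1}$$

The same complex amplitude acts in both directions, so $H^T=H$. Cell $n$ consists of the sites $j=(n-1)\kappa+s$ with $1\le s\le\kappa$, and

$$(t_j,V_j)=\begin{cases}(J_s,\ v_s),&s<\kappa,\\ (g\zeta_n,\ v_\kappa+\lambda\zeta_n^2),&s=\kappa,\end{cases}\qquad \zeta_n=e^{i(\pi\alpha n+\theta)+h\cos(|n|^\nu)}. \tag{2}$$

Here $J_s\neq0$, $g\neq0$, $v_s$ and $\lambda$ are arbitrary complex numbers, $\theta$ is real, $h\ge0$ and $0<\nu<1/2$. We write $\omega=e^{i\pi\alpha}$. Unless stated otherwise $\alpha$ is Diophantine: $|\omega^{2k}-1|\ge c|k|^{-c'}$ for some $c,c'>0$ and all $k\ne0$. This includes the golden mean and almost every number.

For $h=0$ the chain is quasiperiodic, and we take $j\in\mathbb Z$. For $h>0$ we take $j\ge1$ with an open end and add $w\xi_j/j^2$ to $V_j$. The $\xi_j$ are independent and uniform in the unit disc, and $w\geq0$ may be as small as we like.

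*The exact MR.*—The matrix

$$S_j=\begin{pmatrix}(E-V_j)/t_j&-1/t_j\\ t_j&0\end{pmatrix} \tag{3}$$

has determinant one and maps $(\psi_j,t_{j-1}\psi_{j-1})$ to $(\psi_{j+1},t_j\psi_j)$. The LE is $\gamma(E)=\lim L^{-1}\ln\|S_L\cdots S_1\|$, averaged over $\theta$ when $h=0$. Without disorder,

$$S_{n\kappa}=G\begin{pmatrix}\zeta_n^{-1}&0\\0&\zeta_n\end{pmatrix}\begin{pmatrix}(E-v_\kappa)/g&-1/g\\ g&0\end{pmatrix},\qquad G=\begin{pmatrix}1&-\lambda/g^2\\0&1\end{pmatrix}.$$

After the constant change of basis $G$, the transfer matrix of cell $n$ is therefore $A(\zeta_n)$, where

$$A(\zeta)=\begin{pmatrix}\zeta^{-1}&0\\0&\zeta\end{pmatrix}\begin{pmatrix}P&B\\ C&Q\end{pmatrix},\qquad PQ-BC=1. \tag{4}$$

The four entries are polynomials in $E$. Let $\Delta_{a,b}(E)$ be the characteristic polynomial of sites $a,\dots,b$ of a cell with $\lambda=0$, with $\Delta_{a,a-1}=1$ and $\Delta_{a,a-2}=0$. With $J=J_1\cdots J_{\kappa-1}$,

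$$P=\frac{\Delta_{1,\kappa}}{gJ},\qquad Q=-\frac{g^2\Delta_{2,\kappa-1}+\lambda\Delta_{1,\kappa-1}}{gJ},\qquad C=\frac{g\Delta_{1,\kappa-1}}{J}. \tag{5}$$

We set $m(E)=\max\{|P(E)|,|Q(E)|\}$.

Let $\Lambda(y)$ be the LE per cell of $A$ over the rotation $\zeta\mapsto\omega\zeta$ of the circle $|\zeta|=e^y$. We use the following results of Avila [5], valid for every irrational rotation and every holomorphic $SL(2,\mathbb C)$ cocycle. The function $\Lambda$ is convex and piecewise linear with integer slopes. If $\Lambda(y)>0$, the cocycle is uniformly hyperbolic exactly when $\Lambda$ is affine near $y$, and its expanding line is then holomorphic in $\zeta$.

Our cocycle is also odd: $A(-\zeta)=-A(\zeta)$. Suppose $\Lambda$ is positive and affine near $y$. The products along the orbits of $\zeta$ and $-\zeta$ differ only by signs, so the expanding line is even in $\zeta$. It traces an analytic curve, which misses some point of $\mathbb{CP}^1$. On a thin annulus we can therefore normalize it by a fixed linear functional and obtain an even holomorphic vector $u(\zeta)$. Then

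$$A(\zeta)u(\zeta)=\mu(\zeta)u(\omega\zeta)$$

with $\mu$ odd and zero-free. The exponent $\Lambda(y)$ is the circular mean of $\ln|\mu|$, so its slope is the winding number of $\mu$. An odd function has an odd winding number. This proves the parity rule: *for an odd cocycle, every slope of $\Lambda$ is odd wherever $\Lambda>0$.*

Since Eq. (4) has degree one in $\zeta^{\pm1}$, the only possible slopes are $0$ and $\pm1$. The leading matrices give $\Lambda(y)-y\to\ln|Q|$ as $y\to+\infty$ and $\Lambda(y)+y\to\ln|P|$ as $y\to-\infty$. By the parity rule, a flat piece can occur only at height zero. Hence, for *every* complex $E$,

$$\Lambda(y)=\max\{\ln|P|-y,\ \ln|Q|+y,\ 0\}. \tag{6}$$

First let $h=0$. Uniform hyperbolicity gives an exponentially decaying Green function. Its failure gives a bounded solution at some phase [16], and hence approximate eigenvectors at every phase, because the orbits of the rotation are dense. For every irrational $\alpha$ and every $\theta$, Eq. (6) thus yields

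$$\kappa\gamma(E)=\max\{\ln m(E),0\},\qquad \operatorname{spec}H=\{m\le1\}\cup\{|P|=|Q|\}. \tag{7}$$

The case $\kappa=g=1$, $v_1=\lambda=0$ recovers the disc of Ref. [13].

Section I constructs the eigenstates. Every $E$ with $m(E)<1$ carries two Bloch waves. Every root of $P+Q\zeta_n^2=0$ with $|P|>1$ carries an exponentially localized state, and these roots are dense in the arcs $|P|=|Q|>1$. For example, $\kappa=2$, $J_1=g=\lambda=1$ and $v_s=0$ give $P=E^2-1$ and $Q=-(E+1)$. Bloch waves fill the left lobe of $|E^2-1|<1$, while localized states lie densely on the circle $|E-1|=1$.

Now let $h>0$, so that the chain samples all $y\in[-h,h]$. Define the interior and the collar by

$$\Omega_{\rm in}=\{m<e^{-h}\},\qquad \Omega_{\rm out}=\{e^{-h}<m<1\},$$

and assume that $\Omega_{\rm in}$ is nonempty. The MR is its boundary, on which

$$e^{h}\max\{|P(E)|,|Q(E)|\}=1. \tag{8}$$

When $m<1$, at most one of the first two entries of Eq. (6) is positive. Averaging over $y=h\cos\phi$ gives

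$$\gamma(E)=\frac{F(\ln|P|)+F(\ln|Q|)}{\kappa},\qquad F(x)=\frac{\sqrt{h^2-x^2}+x\arccos(-x/h)}{\pi}, \tag{9}$$

with $F(x)=0$ for $x\le-h$. Section III shows that this average is almost surely the LE when $w>0$. Our main result, proved in Secs. II and III, has three parts.

**(i)** *For every $E\in\Omega_{\rm in}$ and every realization of the disorder, including $w=0$, every nonzero solution is extended: $|\psi_j|+|\psi_{j+1}|$ stays between two positive constants. No energy in $\Omega_{\rm out}$ has such a solution.*

**(ii)** *For every $w>0$, almost surely, $H$ has a dense set of eigenvalues in $\Omega_{\rm out}$ whose eigenstates decay exponentially at the rate (9).*

**(iii)** *For every $w>0$, almost surely, the eigenvalues of the open $L$-site chain in the region $m<1$ have the limiting density per site*

$$\rho(E)=\frac{1}{2\pi^2\kappa}\sum_{Z\in\{P,Q\}}\frac{|Z'(E)/Z(E)|^2}{\sqrt{h^2-\ln^2|Z(E)|}}, \tag{10}$$

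*where a term is included only if $|Z(E)|>e^{-h}$.*

Truncating the solutions in (i) shows that $\Omega_{\rm in}$ lies in the spectrum. The polynomial $P$ is nonconstant, and a constant $Q$ must satisfy $|Q|<e^{-h}$. Hence $\rho>0$ almost everywhere in the collar, and by the open mapping theorem the collar touches every point of the ring. At a distance $d$ outside a regular point of the ring, Eq. (9) gives $\gamma\propto d^{3/2}$. The simplest example is $t_j=\zeta_j$ with no deterministic potential: the disc $|E|<e^{-h}$ is extended and the annulus $e^{-h}<|E|<1$ is localized.

*Every point of the MR is therefore a limit of extended states from inside and of localized states from outside.*

*Universality of the filled MR.*—The filled interior does not depend on exact solvability. Let $h=0$, and let all the $V_j$ and $t_j^2\neq0$ of cell $n$ be arbitrary analytic functions of $z=\zeta_n^2$. Let $\mathcal W$ be the winding number of $\prod_{\rm cell}t_j^2$ as $z$ goes around the unit circle. Each $t_j$ is an even or odd holomorphic function of $\zeta$, according to the parity of the winding of $t_j^2$. Since $S_j$ is odd in $t_j$, the cell matrix obeys

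$$A(-\zeta)=(-1)^{\mathcal W}A(\zeta).$$

The same $\mathbb Z_2$ class appears for $SO(3)$ cocycles, and a particular degree-one complex cocycle was treated with Avila's theory by Déserti [17].

Suppose that $\mathcal W$ is odd and $\Lambda(y)>0$ for some $|y|<y_0$. By convexity and the parity rule, $\Lambda$ grows at rate at least one toward one end of $[-y_0,y_0]$, where it exceeds $y_0-|y|$. Consequently,

$$\max_\pm\Lambda(\pm y_0)\le\eta<y_0\quad\Longrightarrow\quad \Lambda(y)=0\ \text{ for }|y|<y_0-\eta. \tag{11}$$

An energy is called subcritical if $\Lambda$ vanishes near $y=0$, and every such energy satisfies the hypothesis of Eq. (11). That hypothesis is an open condition, because $\Lambda$ is an infimum of continuous finite-size averages.

*For odd $\mathcal W$ and every irrational $\alpha$, the subcritical energies form an open subset of the complex plane contained in the spectrum. Each remains subcritical under all sufficiently small analytic changes of the hoppings and potentials.*

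The criterion is quantitative. Take $\kappa=1$, $t_j=\zeta_j$ and any analytic potential with $|V|\le v$ on $r^{-1}\le|z|\le r$. On each circle, a constant diagonal conjugation gives the off-diagonal entries of Eq. (3) modulus one, after which

$$\ln\|S_j\|=\operatorname{arsinh}\frac{|E-V|}{2|\zeta|}.$$

Equation (11) with $e^{2y_0}=r$ then gives $\gamma=0$ on the whole disc $|E|<1-r^{-1}-v$.

The parity is essential. The chain $t_j=\zeta_j^2$, $V_j=\epsilon\zeta_j^2$ has $\mathcal W=2$. At $\epsilon=0$ it is our model at doubled frequency, so the unit disc is extended. The change of basis $\operatorname{diag}(1,z)$ turns its transfer matrix into

$$\begin{pmatrix}E/z-\epsilon&-1\\ \omega^{-2}&0\end{pmatrix}.$$

By Herman's subharmonicity bound [18], $\gamma$ is at least the logarithm of the spectral radius at $z=\infty$. This is positive whenever $\epsilon\omega$ is not real, so an arbitrarily small perturbation destroys the entire extended disc.

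*Multiple mobility rings.*—For the uniform cell $J_s=1$, $v_s=\delta$ used in Ref. [7], Eq. (5) becomes

$$P=a_{\kappa+1}/g,\qquad Q=-ga_{\kappa-1}-\lambda a_\kappa/g,$$

where $a_0=0$, $a_1=1$ and $a_{k+1}=(E-\delta)a_k-a_{k-1}$. The polynomial $a_{\kappa+1}$ has $\kappa$ simple zeros. For $\lambda=0$ and small $g$, there are thus $\kappa$ separate filled rings.

General cells give general shapes. Let $\mathcal K$ be a nonempty compact set with connected complement, and let $\mathcal U$ be a bounded open neighborhood of it. Hilbert's lemniscate theorem [19] gives a polynomial $P_0$, of some degree $\kappa$, with $|P_0|<e^{-h}$ on $\mathcal K$ and $|P_0|>e^{-h}$ off $\mathcal U$. Choose $Q_0$ of degree $\kappa-1$ with $|Q_0|<e^{-h}$ on $\overline{\mathcal U}$. Let $C_0$ be a monic factor of $P_0Q_0-1$ of degree $\kappa-1$; it is coprime to $P_0$.

The recursion

$$\Delta_{1,s}=(E-v_s)\Delta_{1,s-1}-J_{s-1}^2\Delta_{1,s-2}$$

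is Euclid's algorithm. A monic pair of degrees $\kappa$ and $\kappa-1$ thus equals $(\Delta_{1,\kappa},\Delta_{1,\kappa-1})$ for some cell whenever the algorithm lowers the degree by exactly one at each step. This holds outside a proper algebraic subset. We can therefore choose the cell and $g$ so that $P$ and $\Delta_{1,\kappa-1}$ are arbitrarily close to $P_0$ and $C_0$.

The relation $PQ-BC=1$ fixes $Q$, continuously, up to a constant multiple of $\Delta_{1,\kappa-1}$. By Eq. (5), $\lambda$ sets that multiple freely, so $Q$ can be made close to $Q_0$. We obtain

$$\mathcal K\subset\Omega_{\rm in}\subset\mathcal U. \tag{12}$$

Holes are impossible, here and in any analytic quasiperiodic chain of the form (1). The LE is nonnegative and subharmonic, so it vanishes inside any closed curve on which it vanishes.

*Two-sided MRs can therefore enclose, to any accuracy, any finite family of mutually exterior Jordan domains.*

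*The limitation of the on-spectrum formula.*—We finally compare with the chain of Ref. [7]. It has unit hopping, the potential $2\lambda\cos(2\pi\alpha j+\theta+ih')$ on every $\kappa$th site, and the constant $\delta$ elsewhere. Take $\lambda>0$, real $\delta$ and $\kappa\ge2$.

As a function of $h'$, the LE per cell is convex with integer slopes, and it is even by reversal of the chain. Its asymptote is $\ln|\lambda a_\kappa|+|h'|$. As in Ref. [6], it follows that

$$\kappa\gamma(E)=\max\{\kappa\gamma_{\rm H}(E),\ \ln|\lambda a_\kappa|+|h'|\}, \tag{13}$$

where $\gamma_{\rm H}$ is the LE of the Hermitian chain $h'=0$. This cocycle is not odd, and its flat piece need not have height zero. Indeed, $\gamma_{\rm H}>0$ at every nonreal energy. If such an energy lies on or inside the ring $|\lambda a_\kappa|e^{|h'|}=1$, then Eq. (13) is positive and locally constant in $h'$. The cocycle is uniformly hyperbolic, so the energy is outside the spectrum.

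*That ring encloses only real spectrum and meets the spectrum in at most $2(\kappa-1)$ points.*

*Conclusion.*—We have constructed reciprocal chains whose MR separates extended from localized states along its entire length, with exact formulas for the ring, the LE and the eigenvalue density. An odd hopping winding protects the interior.

The results have three limits. First, the interior states belong to the infinite chain and have zero density per site, as the Thouless formula requires of an open region with $\gamma=0$. Second, for general odd chains we proved subcriticality, while Bloch waves were constructed only for the family (2). Third, our proofs of (ii) and (iii) use $w>0$, and we leave open whether they hold at $w=0$.

---

# Supplementary materials

## I. Eigenstates of the quasiperiodic chain

### A. Reduction to a scalar equation

Let $h=0$, and suppose that $|P|$ and $|Q|$ are both below one or both above one. Then $BC=PQ-1\ne0$. Write $Y_{n+1}=A(\zeta_n)Y_n$ with $Y_n=(x_n,x_n')^T$. The first row gives $x_n'=(\zeta_nx_{n+1}-Px_n)/B$, and the second row becomes

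$$\omega x_{n+2}-(P\zeta_n^{-1}+Q\zeta_n)x_{n+1}+x_n=0. \tag{S1}$$

Define $(Ux)_n=x_{n+1}$ and $(Wx)_n=\zeta_n^{-1}x_{n+1}$. Equation (S1) reads $\mathcal Lx=0$, where

$$\mathcal L=(1-PW)+\omega(1-QW^{-1})U^2 .$$

The operator $W$ is an invertible isometry of $\ell^\infty$. For $f$ holomorphic near the unit circle, $f(W)$ is defined by its Laurent series and satisfies $U^2f(W)=f(\omega^{-2}W)U^2$. The factorizations below are in the spirit of Sarnak's solution for an exponential potential and of the chiral gauge for the Hofstadter problem [20].

### B. Bloch waves

Let $|P|,|Q|<1$ and set

$$f(z)=\sum_{k\in\mathbb Z} f_kz^k=\exp\sum_{k\ge1}\frac1k\left[\frac{P^kz^k}{1-\omega^{-2k}}-\frac{Q^kz^{-k}}{1-\omega^{2k}}\right]. \tag{S2}$$

By the Diophantine condition, $f$ is holomorphic and zero-free for $|Q|<|z|<1/|P|$. Comparing logarithms gives $(1-Pz)f(z)=(1-Q/z)f(\omega^{-2}z)$, and hence

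$$\mathcal Lf(W)=(1-PW)f(W)\,(1+\omega U^2).$$

Let $\sigma_\pm$ be the two square roots of $-1/\omega$. The sequences $\sigma_\pm^n$ are annihilated by $1+\omega U^2$. Applying the invertible operator $f(W)$ gives two independent Bloch waves,

$$x_n^\pm=\sigma_\pm^n\Phi_\pm(\zeta_n),\qquad \Phi_\pm(\zeta)=\sum_kf_k\,\sigma_\pm^k\,\omega^{-k(k-1)/2}\,\zeta^{-k}. \tag{S3}$$

The functions $\Phi_\pm$ are holomorphic on the annulus $|P|<|\zeta|<1/|Q|$.

Let $\Psi(\zeta)$ be the matrix with columns

$$\big(\Phi_\pm(\zeta),\ [\sigma_\pm\zeta\Phi_\pm(\omega\zeta)-P\Phi_\pm(\zeta)]/B\big)^T.$$

On the unit circle, and by analyticity on the whole annulus,

$$A(\zeta)\Psi(\zeta)=\Psi(\omega\zeta)R,\qquad R=\operatorname{diag}(\sigma_+,\sigma_-). \tag{S4}$$

Taking determinants gives $\det\Psi(\omega\zeta)=\omega\det\Psi(\zeta)$, so $\det\Psi$ is a constant times $\zeta$. The constant is nonzero because the two waves are independent. Thus $\Psi$ is invertible throughout the annulus.

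### C. Localized states

Let $|P|,|Q|>1$. Let $\tilde f$ be the reciprocal of the function (S2) with $(P,Q)$ replaced by $(1/Q,1/P)$. It is holomorphic for $1/|P|<|z|<|Q|$ and satisfies

$$\big(1-1/(Pz)\big)\tilde f(z)=(1-z/Q)\tilde f(\omega^{-2}z).$$

Therefore

$$\mathcal L\tilde f(W)=-(1-P^{-1}W^{-1})\tilde f(W)\,(PW+\omega QW^{-1}U^2).$$

The last factor maps $x$ to the sequence $(P\zeta_n^{-1}+Q\zeta_n)x_{n+1}$. If $P+Q\zeta_n^2=0$, it annihilates the unit vector $e_{n+1}$, so $x=\tilde f(W)e_{n+1}$ is an eigenstate. Its amplitudes $|x_{n+1-k}|=|\tilde f_k|$ decay at rate at least $\ln|P|$ on both sides.

The points $\zeta_n^2$ are dense in the unit circle, and $P/Q$ is a nonconstant rational function, hence an open map. These eigenvalues are therefore dense in the arcs $|P|=|Q|>1$.

## II. Extended states inside the ring

We prove (i) by a Harris–Lutz transformation, a standard tool for slowly varying coefficients [21]. Let $h>0$ and $E\in\Omega_{\rm in}$. The annulus of Eq. (S4) then contains $e^{-h}\le|\zeta|\le e^h$.

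Write $\zeta_{n+1}=e^{d_n}\omega\zeta_n$. The $d_n$ have bounded partial sums, and

$$d_n=O(n^{\nu-1}),\qquad d_{n+1}-d_n=O(n^{2\nu-2}).$$

The disorder changes the matrix of cell $n$ by $O(n^{-2})$. For $Z_n=\Psi(\zeta_n)^{-1}Y_n$, Taylor expansion gives

$$Z_{n+1}=\big[R+d_nX(\zeta_n)+O(n^{2\nu-2})\big]Z_n,$$

where $X(\zeta)=-\omega\zeta\,\Psi(\omega\zeta)^{-1}\Psi'(\omega\zeta)R$ is holomorphic.

Let $X_0$ be the diagonal part of the constant Laurent coefficient of $X$. We solve

$$\Theta(\omega\zeta)R-R\,\Theta(\zeta)=X(\zeta)-X_0$$

term by term. The divisors have modulus $|\omega^k-1|$ with $k\neq0$ on the diagonal, and $|\omega^k+1|$ off it. They obey Diophantine bounds, so $\Theta$ is holomorphic on the same annulus.

For large $n$, substitute $Z_n=[1+d_n\Theta(\zeta_n)]\tilde Z_n$. Then

$$\tilde Z_{n+1}=\big[R\,e^{d_nR^{-1}X_0}+O(n^{2\nu-2})\big]\tilde Z_n. \tag{S5}$$

The leading matrices are diagonal. Their products and inverse products are bounded, because $R$ is unitary and the partial sums of $d_n$ are bounded. The errors are summable because $\nu<1/2$. By Gronwall's inequality, $S_j\cdots S_1$ is bounded in $j$. Its determinant is one, so its inverse is bounded too. This proves the first half of (i).

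Now let $E\in\Omega_{\rm out}$. By Eq. (6), the cocycle is uniformly hyperbolic at $y=h$ or at $y=-h$. Choose cells tending to infinity along which $\zeta_n$ converges to a point of that circle. The translates of an extended solution to these cells would converge, along a subsequence, to a nonzero bounded two-sided orbit of that cocycle. Uniform hyperbolicity forbids such an orbit, which completes (i).

## III. Localized states outside the ring

Fix $h,w>0$ and a closed disc $K\subset\{m<1\}$. In this section $\gamma$ denotes the function (9). For an interval $I=[a,b]$, let $H_I$ be the restriction of $H$ to $I$, and put

$$T_I=S_b\cdots S_a,\qquad D_I=(T_I)_{11}=\frac{\det(E-H_I)}{\prod_{j\in I}t_j},\qquad D_\emptyset=1.$$

We abbreviate $H_{[1,L]}$ to $H_L$.

### A. Growth of transfer matrices

Fix $\varepsilon>0$ and $p\ge2$. We show that for large $L$, uniformly in $E\in K$ and $I\subset[1,L]$,

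$$\ln\|T_I\|\le\gamma|I|+\varepsilon L\quad\text{for every realization}, \tag{S6}$$

$$\mathbb P\big(\ln|D_I|<\gamma|I|-\varepsilon L\big)\le L^{-p}. \tag{S7}$$

Call an interval of $\ell=\lfloor L^{1/4}\rfloor$ sites a block. Beyond site $\sqrt L$, the disorder is $o(1)$, and $\ln|\zeta_n|$ varies over a block by $O(L^{1/4+(\nu-1)/2})=o(1)$. The cell matrices in such a block are uniformly close to those of the cocycle at one value of $y$. This implies, uniformly,

$$\ln\|T_{\rm block}\|=\ell\,[\Lambda(y)/\kappa+o(1)]. \tag{S8}$$

For the upper bound in Eq. (S8), recall that over an irrational rotation there is a length $n_0$ at which every product has log-norm at most $n_0(\Lambda+\varepsilon)$ [22]. This bound persists, with $2\varepsilon$, for nearby matrices. We then use submultiplicativity and the compactness of $K\times[-h,h]$.

Where $\Lambda\le\varepsilon$, the lower bound follows from $\|T\|\ge1$. Where $\Lambda\ge\varepsilon$, the cocycle is uniformly hyperbolic by Eq. (6), since $m<1$. Small perturbations then preserve a narrow cone around the expanding line, and vectors in this cone grow at rate at least $\Lambda-\varepsilon$. Compactness again gives uniformity.

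Comparing the sum with an integral and substituting $\phi=n^\nu$ gives

$$\sum_{n_1<n\le n_2}\big[\Lambda(h\cos n^\nu)-\kappa\gamma\big]=O(L^{1-\nu}),\qquad 0\le n_1<n_2\le L. \tag{S9}$$

Sites before $\sqrt L$ and incomplete blocks contribute $O(\sqrt L)$. Equations (S8) and (S9) thus prove Eq. (S6).

For Eq. (S7) we must exclude cancellations between blocks. For $u\neq0$, the vectors $S_{j+1}S_ju$ span $\mathbb C^2$ as $V_j$ and $V_{j+1}$ vary. Indeed, if $u_1\neq0$, the vectors $S_ju$ already span. If $u_1=0$, then $(S_ju)_1\ne0$, and the same argument applies at site $j+1$.

For a unit vector $u$ and a unit covector $q$, the quantity $qS_{j+1}S_ju$ is therefore a nonzero polynomial in the two potentials, affine in each. By compactness, as a polynomial in $\xi_j,\xi_{j+1}$ it has a coefficient of modulus at least $cL^{-4}$, where $c>0$ depends on $w$. For $\xi$ uniform in the unit disc and $\tau\le1$,

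$$\mathbb P\big(|a+b\xi|<\tfrac\tau2\max\{|a|,|b|\}\big)\le\tau^2.$$

The event is empty if $|b|<|a|/2$, and otherwise it lies in a disc of radius $\tau$. Applying this twice with $\tau=L^{-p}$ gives

$$\mathbb P\big(|qS_{j+1}S_ju|<L^{-2p-5}\big)\le2L^{-2p}. \tag{S10}$$

Divide $I$ into an initial piece of fewer than $\ell+2$ sites, then blocks each preceded by a two-site buffer, and a final buffer. If $I$ is a single site, the one-variable bound suffices. Condition on all variables outside the buffers.

For each block, the singular value decomposition gives a unit covector $q$ with $\|T_{\rm block}u\|\ge\|T_{\rm block}\|\,|qu|$. For the final buffer take $q=(1,0)$. Start from the vector $(1,0)^T$, reveal the buffers from left to right, and apply Eq. (S10) to each. Outside an event of probability at most $2L^{1-2p}\le L^{-p}$,

$$\ln|D_I|\ge\sum_{\rm blocks}\ln\|T_{\rm block}\|-O(L^{3/4}\ln L).$$

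Together with Eqs. (S8) and (S9), this proves Eq. (S7).

### B. Eigenvalue density

By Eqs. (S6) and (S7) and the Borel–Cantelli lemma, for each $E\in K$ the LE almost surely equals $\gamma(E)$, and $L^{-1}\ln|D_{[1,L]}|\to\gamma$. By Fubini's theorem, this convergence almost surely holds for almost every $E\in K$.

These functions are subharmonic and uniformly bounded above, so they converge in $L^1_{\rm loc}$ inside $K$. Their Laplacians divided by $2\pi$ are the normalized eigenvalue counting measures of $H_L$. These measures therefore converge to $\nabla^2\gamma/2\pi$. Since $F$ is $C^1$ and $F''(x)=1/(\pi\sqrt{h^2-x^2})$ for $-h<x<0$, we obtain Eq. (10). This proves (iii).

### C. Eigenvectors of finite chains

From now on $K\subset\Omega_{\rm out}$, so $\gamma\ge\gamma_0>0$ on $K$. The spectrum of $H_L$ is almost surely simple, because its discriminant is a nonzero polynomial in the potentials. Call a site where an eigenvector has maximal modulus a center of that eigenvector.

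We show that almost surely, for each $\varepsilon>0$ and all large $L$, every spectral projection of $H_L$ satisfies

$$\|\Pi_a\|\le L^5, \tag{S11}$$

and every eigenvector with eigenvalue $E\in K$ and center $j$ satisfies

$$|\psi_i|\le|\psi_j|\,e^{-\gamma(E)|i-j|+\varepsilon L}. \tag{S12}$$

The argument is a complex form of Wegner's averaging, related to the regularization of eigenvalue condition numbers by noise [23].

Fix all potentials except $V_j$. If $E$ is not an eigenvalue of $H_{[1,j-1]}$ or $H_{[j+1,L]}$, let $\varphi(E)$ solve the eigenvalue equation away from site $j$, with $\varphi_j=1$. Explicitly,

$$\varphi_i=\frac{D_{[1,i-1]}}{D_{[1,j-1]}}\quad(i\le j),\qquad \varphi_i=\frac{t_j\,D_{[i+1,L]}}{t_i\,D_{[j+1,L]}}\quad(i\ge j). \tag{S13}$$

Every eigenvector with $\psi_j\ne0$ is a multiple of such a vector. We have

$$(E-H_L)\varphi=[\Sigma(E)-V_j]\,e_j,$$

where $\Sigma$ is rational and independent of $V_j$. Differentiating in $E$, multiplying by $\varphi^T$ and using $H_L^T=H_L$ gives $\Sigma'=\varphi^T\varphi$.

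The probability density of $V_j$ is at most $L^4/(\pi w^2)$. For any weight $\Xi(E)\ge0$ independent of $V_j$, the change of variables $V_j=\Sigma(E)$ therefore gives

$$\mathbb E\sum_{E:\ \Sigma(E)=V_j}\Xi(E)\le\frac{L^4}{\pi w^2}\,\mathbb E\int|\varphi^T\varphi|^2\,\Xi(E)\,d^2E. \tag{S14}$$

We restrict $\Xi$ to a fixed disc containing all the spectra, and to energies at which $|\varphi_i|\le1$ for all $i$. There $\|\varphi\|^2\le L$.

The spectral projection is $\varphi\varphi^T/\varphi^T\varphi$, with norm $\|\varphi\|^2/|\varphi^T\varphi|$. Taking $\Xi$ to be the square of this norm and summing over $j$ gives

$$\mathbb E\sum_a\|\Pi_a\|^2=O(L^7).$$

Hence Eq. (S11) fails with probability $O(L^{-3})$.

Next let $\Xi$ indicate that $E\in K$ and that the event in Eq. (S7) occurs for $[1,j-1]$ or $[j+1,L]$. The expected number of such eigenvectors is $O(L^{7-p})$, and we take $p=9$. For all other eigenvectors with $E\in K$, Eqs. (S6) and (S13) give Eq. (S12) with $3\varepsilon$ in place of $\varepsilon$. Both failure probabilities are summable, so the Borel–Cantelli lemma proves both claims.

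### D. Eigenstates of the semi-infinite chain

We first find an eigenvector centered away from the right end. Let $K'$ be a smaller disc concentric with $K$. By (iii), there is an $\eta\in(0,1/4)$ such that $H_L$ has at least $3\eta L$ eigenvalues in $K'$ for all large $L$.

Suppose that all their centers exceed $(1-\eta)L$. Let $\Pi$ be the sum of their projections, and let $\chi$ restrict vectors to the sites $i\le(1-2\eta)L$. Equations (S11) and (S12) give $\|\chi\Pi\|<1$. No nonzero vector in the range of $\Pi$ can then vanish on all the remaining sites. Hence $\operatorname{rank}\Pi\le2\eta L+1$, a contradiction. So $H_L$ has an eigenpair $(E_0,\psi)$ with $E_0\in K'$, center $j_0\le(1-\eta)L$ and $\psi_{j_0}=1$.

We now double the length. Extend $\psi$ by zero and set $c=\gamma_0\eta/4$. By Eq. (S12),

$$\|(H_{2L}-E_0)\psi\|=|t_L\psi_L|\le e^{-2cL}.$$

The projections of $H_{2L}$ sum to the identity, so one of them satisfies $|(\Pi_a\psi)_{j_0}|\ge1/(2L)$. Call its eigenvalue $E_1$. From

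$$(E_1-E_0)\,\Pi_a\psi=\Pi_a(H_{2L}-E_0)\psi$$

and Eq. (S11), we get $|E_1-E_0|\le e^{-cL}$. The eigenvector $\Pi_a\psi$ has polynomially bounded norm and modulus at least $1/(2L)$ at $j_0$. By Eq. (S12), its center obeys $j_1\le j_0+o(L)\le(1-\eta)2L$.

The step can therefore be repeated. With $L_k=2^kL$ and $L$ large, it produces eigenvalues $E_k\in K$ of $H_{L_k}$ with centers $j_k$. These eigenvalues converge to some $E_*\in K$, and

$$|E_k-E_*|\le2e^{-cL_k},\qquad j_k=o(L_k).$$

Let $u_i(E)=D_{[1,i-1]}(E)$ be the solution with $u_0=0$ and $u_1=1$. At $E=E_k$ it is the eigenvector of $H_{L_k}$, and $|u_{j_k}(E_k)|\le e^{O(j_k)}=e^{o(L_k)}$. Equation (S12) gives

$$|u_i(E_k)|\le e^{-\gamma(E_k)\,i+o(L_k)},\qquad i\le L_k.$$

The matrices $S_j$ and their energy derivatives are bounded. Hence there is a constant $c_1>0$ such that

$$|u_i(E_*)-u_i(E_k)|\le e^{c_1i}|E_*-E_k|.$$

Given a large $i$, choose the least $k$ with $cL_k\ge(c_1+\max_K\gamma)\,i$. Then $i\le L_k=O(i)$, and the last two bounds together with the continuity of $\gamma$ give

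$$|u_i(E_*)|\le e^{-\gamma(E_*)\,i+o(i)}.$$

Thus $E_*\in K$ is an eigenvalue of $H$ with an exponentially localized eigenstate. Equation (S6) and $\det T_I=1$ prevent $|u_i|+|u_{i+1}|$ from decaying faster, so the rate is exactly $\gamma(E_*)$. Letting $K$ range over a countable basis of discs in $\Omega_{\rm out}$ proves (ii).
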